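# Kronecker limit formulas for indefinite zeta functions in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopp proved a Kronecker limit formula for indefinite zeta functions in dimension $g=2$, at $s=0$ and $s=1$, with one characteristic equal to zero. We prove such a formula in every dimension, for all complex parameters and all characteristics, on two half-planes containing $s=0$ and $s=g/2$. For $g\ge3$ a new term appears: the logarithm of an infinite product over the lattice points of a cone. A second formula holds for all $s$ and all signatures. In signature $(2,1)$ it replaces Kopp's infinite product by the elliptic gamma function.

## 1. Introduction

Put $e(z)=e^{2\pi iz}$ and $\mathcal E(y)=\int_0^ye^{-\pi u^2}du$. Let $\Omega=N+iM$ be a complex symmetric matrix with $M$ of signature $(g-1,1)$. Let $c_1,c_2\in\mathbb C^g$ satisfy $\bar c_j^{\top}Mc_j<0$. With the square root of [K1], set
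$$Q(v)=-iv^\top\Omega v,\qquad \ell_j(v)=\frac{c_j^\top Mv}{\sqrt{-c_j^\top Mc_j/2}},$$
$$\Phi(v)=\big(\mathcal E(\ell_2(v))-\mathcal E(\ell_1(v))\big)e^{-\pi Q(v)}.\tag{1}$$
For $p,q\in\mathbb R^g$, Kopp's indefinite zeta function $\widehat\zeta^{c_1,c_2}_{p,q}(\Omega,s)$ is the continuation of
$$Z_{p,q}(\Phi;s)=\int_0^\infty\sum_{0\ne v\in\mathbb Z^g+q}\Phi(\sqrt t\,v)\,e(p\cdot v)\,t^s\frac{dt}t .\tag{2}$$
By [K1, Theorem 1.1] it is entire, and
$$\widehat\zeta^{c_1,c_2}_{p,q}(\Omega,\tfrac g2-s)=\frac{e(p\cdot q)}{\sqrt{\det(-i\Omega)}}\,\widehat\zeta^{\bar\Omega c_1,\bar\Omega c_2}_{-q,p}(-\Omega^{-1},s).\tag{3}$$

**Previous results.** The main theorem of [K2] takes $g=2$ and either $(s,q)=(1,0)$ or $(s,p)=(0,0)$. It expresses the value by dilogarithms and by exponentially convergent integrals of algebraic functions against the logarithm of
$$\varphi_{p_1,p_2}(\xi)=(1-e(p_1\xi+p_2))\prod_{d\ge1}\frac{1-e((d+p_1)\xi+p_2)}{1-e((d-p_1)\xi-p_2)}.$$
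To my knowledge this is still the only limit formula for this family.

The formulas of Zagier [Za], Shintani [Sh], Vlasenko–Zagier [VZ], Kopp [K3] and Choie–Kumar [CK] concern real quadratic fields or cone sums of binary forms. So does the recent algebraicity theorem [RW]. In higher dimension, limit formulas are known for positive definite forms and, through Hecke's integral, for number fields [T, B]. Special values of the elliptic gamma function occur in a limit formula for complex cubic fields [BCG]; see [M] for conjectures in higher degree.

**What is new.**

1. Theorem 1 evaluates (2) for every $g,\Omega,c_j,p,q$ and every $s$ with $\operatorname{Re}s<\frac12$. By (3) it also covers $\operatorname{Re}s>\frac{g-1}2$. At $s=0$ and $s=g/2$ it gives exponentially convergent sums of one-dimensional integrals of elementary functions.
2. Corollary 2 exhibits a product over a cone, which is absent for real binary forms.
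3. Theorem 3 and Corollary 4 treat all $s$ and all signatures $(g-r,r)$, and identify the higher-dimensional analogue of $\varphi$.

These results address two questions listed in [K1], on other integer values of $s$ and on Mellin transforms in arbitrary signature. They are analytic results, and no algebraicity statement is claimed.

Poisson summation followed by induction on the dimension is the classical method for Epstein zeta functions [T]. Folding contours onto branch cuts is taken from [K2]. Writing $\Phi$ as an integral of Gaussians is the viewpoint of [FK].

## 2. Statement of results

### 2.1. Signature $(g-1,1)$

A *datum* consists of a complex quadratic form $Q$ and a $C^1$ path $(\ell_u)_{1\le u\le2}$ of complex linear forms such that
$$P_u=Q+\ell_u^2$$
has positive definite real part on $\mathbb R^g$ for every $u$. Define $\Phi$ by (1). Then
$$\Phi(v)=\int_1^2\dot\ell_u(v)\,e^{-\pi P_u(v)}du.\tag{4}$$
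Kopp's parameters give a datum: join $c_1$ to $c_2$ in the connected open set $\{\bar c^\top Mc<0\}$. The positivity of $\operatorname{Re}P_u$ is [K1, Lemma 3.6].

**Descent.** Write $v=(x,n)$, $p=(p_1,p')$ and $q=(q_1,q')$. Adding an integer vector $b$ to $p$ multiplies (2) by $e(b\cdot q)$, so assume $0\le p_1<1$.

Assume $a=Q(1,0)\neq0$ and fix $\sqrt a$. Define $x_0$, $Q'$ and $\ell'_u$ by
$$Q(x,n)=a(x-x_0(n))^2+Q'(n),\qquad \ell'_u(n)=\frac{\sqrt a}{\sqrt{P_u(1,0)}}\;\ell_u(x_0(n),n).$$
By Lemma 6, $(Q',\ell'_u)$ is a datum in dimension $g-1$. Let $\Phi'$ be its kernel (1).

For Kopp's parameters the descent can always be iterated down to dimension one. Indeed, $M$ is positive definite on some rational hyperplane. After a change of basis of $\mathbb Z^g$, this is the hyperplane $v_g=0$. The first $g-1$ leading principal minors of $-i\Omega$ are then nonzero, and their successive ratios are the numbers $a$.

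**Conventions.** Powers are principal. For $z<0$ we let $z^\nu$ be the mean of the two boundary values, so that $z^{-1/2}=0$. Put $\sigma(y)=\operatorname{sgn}\operatorname{Re}y$, with $\operatorname{sgn}0=0$. For $w>0$, $\rho\ge0$ and $\operatorname{Re}s<\frac12$ put
$$k(y,w)=y^{-1}(1+w/y^2)^{-1/2},\qquad k(0,w)=0,$$
$$D_s(\rho,y)=\frac12\int_0^{\rho^2}(\rho^2-w)^{-s-1/2}k(y,w)\,dw .$$
Off the imaginary axis, $k(y,w)=\sigma(y)(y^2+w)^{-1/2}$. On that axis $k$ is the mean of its boundary values, for $w\neq-y^2$.

The function $D_s$ is odd in $y$. For $\operatorname{Re}y>0$ it equals $\int_0^\rho t^{-2s}(\rho^2+y^2-t^2)^{-1/2}dt$. Hence it is elementary when $-2s=m$ is a nonnegative integer:
$$D_0=\arctan(\rho/y),\qquad D_{-1/2}=\sqrt{\rho^2+y^2}-y,$$
$$mD_{-m/2}=(m-1)(\rho^2+y^2)D_{1-m/2}-\rho^{m-1}y\qquad(m\ge2).$$

For a quadratic form $F$, let
$$\gamma_n(F)=\{x\in\mathbb C:F(x,n)\in(-\infty,0]\},$$
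with each arc oriented so that $F$ decreases. On $\pm\operatorname{Im}x>0$ put $\Lambda(x)=\log\big(1-e(\pm(x-q_1))\big)$, and let
$$\omega=d\Lambda\quad\text{if }p_1=0,\qquad \omega=\frac{-2\pi i\,e(p_1x)\,dx}{1-e(x-q_1)}\quad\text{if }0<p_1<1 .$$
Finally, let $L(w)$ be the continuation of the Lerch series $\sum_{0\ne x\in\mathbb Z+q_1}\operatorname{sgn}(x)e(p_1x)|x|^{-w}$.

**Theorem 1.** *For every datum with $a\ne0$, all $p,q$ as above, and $\operatorname{Re}s<\frac12$,*
$$Z_{p,q}(\Phi;s)=A(s)+C(s)+I_1(s)-I_2(s)+\frac{\mathbf 1_{p_1=0}}{\sqrt a}\,Z_{p',q'}(\Phi';s-\tfrac12),\tag{5}$$
*where*
$$A(s)=\mathbf 1_{q'\in\mathbb Z^{g-1}}\,\frac{\Gamma(s+\frac12)}{\pi^{s+1/2}}\,L(2s)\int_1^2\dot\ell_u(1,0)\,P_u(1,0)^{-s-1/2}du,$$
$$C(s)=\frac{\pi^{-s}}{\Gamma(1-s)}\sum_ne(p'\cdot n)\int_{\gamma_n(Q)}\frac{\sigma(\ell_2)-\sigma(\ell_1)}2\,|Q|^{-s}\,\omega,$$
$$I_j(s)=\frac{\pi^{-s-1/2}}{\Gamma(\frac12-s)}\sum_ne(p'\cdot n)\int_{\gamma_n(P_j)}D_s\big(\sqrt{-P_j},\ell_j\big)\,\omega .$$
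*Here $n$ runs over the nonzero elements of $\mathbb Z^{g-1}+q'$, and all forms are evaluated at $(x,n)$. In $C$ one integrates only where the two signs differ.*

*The integrals avoid the real axis and converge absolutely. They are $O(e^{-c|n|})$ for some $c>0$, locally uniformly in $s$. For $g=1$ only $A$ is present.*

If $p_1\neq0$, then (5) is already a complete evaluation. Otherwise it is applied again to the last term, and the process ends after at most $g$ steps.

Here is the outcome at $s=0$ for real parameters. Let $\Omega=iM$, with $M$ positive definite on $v_g=0$. Let $c_1,c_2$ be real and in the same component of the negative cone.

For $0\le m\le g-1$, let $(Q^{(m)},\ell_u^{(m)})$ be the $m$-th descent. It is a real datum in the variables $(x,n)=(v_{m+1},\dots,v_g)$. Put
$$a_m=Q^{(m)}(1,0),\qquad\lambda_{j,m}=\ell_j^{(m)}(1,0),\qquad \Lambda_m(x)=\log(1-e(x-q_{m+1})).$$
For $m\le g-2$ and nonzero $n\in\mathbb Z^{g-m-1}+(q_{m+2},\dots,q_g)$, put
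$$\chi_m(n)=\operatorname{sgn}\ell_2^{(m+1)}(n)-\operatorname{sgn}\ell_1^{(m+1)}(n).$$
Let $\tau_{j,m}(n)$ be the root of $P_j^{(m)}(\cdot,n)$ in the upper half-plane. When $\chi_m(n)\neq0$, the polynomial $Q^{(m)}(\cdot,n)$ also has a root $\beta_m(n)$ there.

**Corollary 2.** *For every $g\ge2$ and $q\in\mathbb R^g$,*
$$\widehat\zeta^{c_1,c_2}_{0,q}(iM,0)=\sum_{m=0}^{g-1}\frac{A_m+C_m+I_{1,m}-I_{2,m}}{\sqrt{a_0\cdots a_{m-1}}},$$
*where $C_{g-1}=I_{j,g-1}=0$, we read $\operatorname{Im}\operatorname{Li}_1(1)$ as $0$, and*
$$A_m=\mathbf 1_{q_{m+2},\dots,q_g\in\mathbb Z}\,\frac{2\Gamma(1+\frac m2)}{\pi^{1+m/2}}\operatorname{Im}\operatorname{Li}_{m+1}(e(q_{m+1}))\int_{\lambda_{1,m}}^{\lambda_{2,m}}(a_m+y^2)^{\frac{m-1}2}dy,$$
$$C_m=\frac{\pi^{m/2}}{\Gamma(1+\frac m2)}\sum_n\chi_m(n)\operatorname{Re}\int_{\beta_m(n)}^{\beta_m(n)+i\infty}|Q^{(m)}|^{m/2}\,d\Lambda_m,$$
$$I_{j,m}=\frac{2\pi^{(m-1)/2}}{\Gamma(\frac{m+1}2)}\sum_n\operatorname{Re}\int_{\tau_{j,m}(n)}^{\tau_{j,m}(n)+i\infty}D_{-m/2}\Big(\sqrt{-P_j^{(m)}},\ell_j^{(m)}\Big)\,d\Lambda_m .$$
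*In particular,*
$$C_0=-\log\prod_n\big|1-e(\beta_0(n)-q_1)\big|^{\chi_0(n)}.\tag{6}$$
*This product is empty for $g=2$. For $g\ge3$ it has infinitely many factors whenever $\ell_1'$ and $\ell_2'$ are not proportional.*

### 2.2. All signatures and all $s$

A *Gaussian mixture* is a function
$$\Phi(v)=\int_Xh_u(v)\,e^{-\pi P_u(v)}\,du .$$
Here $X$ is compact with a finite Borel measure $du$. The $h_u$ are polynomials of bounded degree, and the $P_u$ are complex quadratic forms with positive definite real part. Both depend continuously on $u$. By (4), Kopp's kernels are examples.

The indefinite theta kernels of signature $(g-r,r)$ from [ABMP, Na] are also examples. Suppose the vectors $(1-u_i)C_i+u_iC_i'$, for $1\le i\le r$, span a negative $r$-plane for every $u\in[0,1]^r$. Funke and Kudla [FK, Main Theorem and §4] show that the kernel built from generalized error functions is the integral of the Kudla–Millson form over this cube. That form is a polynomial in $v$, of the parity of $r$, times the Gaussian of a positive majorant. One may also multiply by $e^{\pi iv^\top Nv}$, with $N$ real, to allow complex $\Omega$.

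Define $Z_{p,q}(\Phi;s)$ by (2). With $h_{u,d}$ the homogeneous part of $h_u$ of degree $d$, put
$$K(v;s)=\int_0^\infty\Phi(\sqrt t\,v)t^s\frac{dt}t=\sum_d\frac{\Gamma(s+\frac d2)}{\pi^{s+d/2}}\int_X\frac{h_{u,d}(v)}{P_u(v)^{s+d/2}}\,du.\tag{7}$$
By compactness there is $\delta>0$ such that, for all $u$,
$$\operatorname{Re}P_u(v)\ge\delta|v|^2\quad\text{on }\ U=\{v\in\mathbb C^g:|\operatorname{Im}v|<\delta|\operatorname{Re}v|\}.\tag{8}$$
Thus $K$ is holomorphic in $v\in U$, meromorphic in $s\in\mathbb C$, and holomorphic for $\operatorname{Re}s>0$. Away from its poles it is $O(|v|^{-2\operatorname{Re}s})$.

Fix $0<\eta<\delta/\sqrt g$. For $1\le j\le g$, identify $\mathbb C^j$ with $\mathbb C^j\times0$, write $p_{<j}=(p_1,\dots,p_{j-1})$, and define
$$\mathcal C_j=\{x+i\eta\sqrt{1+|x|^2}\,(1,\dots,1):x\in\mathbb R^{j-1}\},$$
$$\mathcal L^j_{p,q}(\xi;w)=\sum_\mu2^{-z(\mu)}e\big((p_{<j}-\mu)\cdot q_{<j}\big)\sum_{0<n\in\mathbb Z+q_j}\frac{e(n(\mu\cdot\xi+p_j))}{n^w}.$$
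Here $\mu$ runs over the nonzero vectors of $\mathbb Z^{j-1}+p_{<j}$ with nonnegative coordinates, and $z(\mu)$ counts the zero coordinates. In particular $\mathcal L^1=0$.

Put $\phi_j(y)=\int_{\mathbb R^{j-1}}\Phi(x,y,0)\,dx$ and
$$B_j(s)=\mathbf 1_{p_{<j}\in\mathbb Z^{j-1}}\,e(p_{<j}\cdot q_{<j})\,Z_{p_j,q_j}\big(\phi_j;s-\tfrac{j-1}2\big).$$
This one-dimensional term is a sum of two Lerch zeta functions, each multiplied by a Mellin transform of $\phi_j$. Sign vectors act coordinatewise.

**Theorem 3.** *For every Gaussian mixture and all $p,q\in\mathbb R^g$, as meromorphic functions of $s\in\mathbb C$,*
$$Z_{p,q}(\Phi;s)=\sum_{\substack{1\le j\le g\\q_{j+1},\dots,q_g\in\mathbb Z}}\Big(B_j(s)+\sum_{\varepsilon\in\{\pm1\}^j}\int_{\mathcal C_j}K(\varepsilon(\xi,1);s)\,\mathcal L^j_{\varepsilon p,\varepsilon q}(\xi;2s-j+1)\,d\xi\Big).$$
*All integrands decay exponentially.*

Now let $q=0$ and $p\notin\mathbb Z^g$. After a change of basis of $\mathbb Z^g$, none of $p_1,\dots,p_{g-1}$ is an integer. Put
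$$z_\varepsilon=\varepsilon_gp_g+\sum_{i<g}\{\varepsilon_ip_i\}\xi_i,$$
$$F_r(z;\xi)=\prod_{m\in\mathbb Z_{\ge0}^{g-1}}\big(1-e(z+m\cdot\xi)\big)\big(1-e(-z+(m+\mathbf 1)\cdot\xi)\big)^{(-1)^r},$$
where $\mathbf 1=(1,\dots,1)$. Define $\operatorname{Log}F_r$ factor by factor, using principal logarithms.

**Corollary 4.** *Suppose also that $g\ge2$ and $\Phi(-v)=(-1)^r\Phi(v)$. Write $K=K(\cdot\,;g/2)$. Then*
$$\begin{aligned}Z_{p,0}(\Phi;\tfrac g2)={}&K(1,0,\dots,0)\big(\operatorname{Li}_g(e(p_1))+(-1)^r\operatorname{Li}_g(e(-p_1))\big)\\
&+\sum_{j=2}^{g-1}\sum_{\varepsilon\in\{\pm1\}^j}\int_{\mathcal C_j}K(\varepsilon(\xi,1))\sum_\mu\operatorname{Li}_{g-j+1}\big(e(\mu\cdot\xi+\varepsilon_jp_j)\big)\,d\xi\\
&-\sum_{\varepsilon\in\{\pm1\}^g,\ \varepsilon_1=1}\int_{\mathcal C_g}K(\varepsilon(\xi,1))\operatorname{Log}F_r(z_\varepsilon;\xi)\,d\xi ,\end{aligned}$$
*where $\mu$ runs over the vectors of $\mathbb Z^{j-1}+(\varepsilon p)_{<j}$ with positive coordinates.*

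For Kopp's kernels we have $r=1$, and $K$ is the elementary function
$$K(v)=\pi^{-\frac{g+1}2}\Gamma(\tfrac{g+1}2)\int_{\ell_1(v)}^{\ell_2(v)}(Q(v)+y^2)^{-\frac{g+1}2}dy,$$
integrated along $y=\ell_u(v)$.

- For $g=2$ we get $F_1(z_\varepsilon;\xi)=\varphi_{\{p_1\},\varepsilon_2p_2}(\xi)$, and $K=\kappa^{c_1}_\Omega-\kappa^{c_2}_\Omega$ in the notation of [K2]. This is Kopp's formula in its contour form.
- For $g=3$, the function $1/F_1$ is the elliptic gamma function $\Gamma(z;\xi_1,\xi_2)$.
- For $r\equiv g\pmod2$, the function $F_r^{(-1)^g}$ is Nishizawa's multiple elliptic gamma function $G_{g-2}$ [Ni].

## 3. Preliminaries

Gaussian mixtures are Schwartz functions. For any Schwartz function, splitting (2) at $t=1$ and applying Poisson summation continues $Z_{p,q}$ meromorphically to $\mathbb C$. The only possible poles are simple, at $0$ and $g/2$, with residues proportional to $\Phi(0)$ and $\int\Phi$. Hence $Z_{p,q}$ is entire when $\Phi$ is odd, in particular for every datum.

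For $\operatorname{Re}s>g/2$ we have the absolutely convergent series
$$Z_{p,q}(\Phi;s)=\sum_{0\neq v\in\mathbb Z^g+q}e(p\cdot v)K(v;s).\tag{9}$$

Now fix a datum, with $\delta,U,\eta$ as above.

**Lemma 5.** *Suppose $\sigma(\ell_1(v))\ne\sigma(\ell_2(v))$ and $v\in U$. Then $\operatorname{Re}Q(v)\ge\delta|v|^2>0$.*

*Proof.* By continuity, $\operatorname{Re}\ell_u(v)=0$ for some $u$. Then $Q(v)=P_u(v)+|\ell_u(v)|^2$. Apply (8). ∎

**Lemma 6.** *The pair $(Q',\ell_u')$ is a datum, and $\int_{\mathbb R}\Phi(x,n)\,dx=\Phi'(n)/\sqrt a$.*

*Proof.* Write $\ell_u=\lambda(x-x_0)+\nu$ and $b=a+\lambda^2=P_u(1,0)$, so that $\operatorname{Re}b>0$. Completing the square gives
$$P_u=b\,(x-x_0+\lambda\nu/b)^2+P'_u,\qquad P'_u=Q'+a\nu^2/b=Q'+(\ell'_u)^2 .$$
Thus, for real $n$,
$$b^{-1/2}e^{-\pi P'_u(n)}=\int_{\mathbb R}e^{-\pi P_u}dx=O(e^{-\pi\delta|n|^2}).$$
Scaling $n$ shows that $\operatorname{Re}P_u'(n)\ge\delta|n|^2$. Moreover,
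$$\int_{\mathbb R}\dot\ell_u\,e^{-\pi P_u}dx=\frac{\dot\nu-\dot\lambda\lambda\nu/b}{\sqrt b}\,e^{-\pi P_u'}=\frac{d}{du}\Big(\frac\nu{\sqrt b}\Big)e^{-\pi P'_u}.$$
Since $\nu/\sqrt b=\ell_u'/\sqrt a$, integrating over $u$ and using (4) proves the claim. ∎

**Lemma 7.** *Let $0<\theta<\frac12$, and let $P,y\in\mathbb C$ with $P\neq y^2$. Then*
$$\int_0^\infty|P+w|^{-\theta-1/2}\,|k(y,w)|\,dw\ll_\theta|P-y^2|^{-\theta}.$$

*Proof.* Use $|k(y,w)|\le|y^2+w|^{-1/2}$ and extend the integral to $\mathbb R$. By scaling we may assume $|P-y^2|=1$. Where $|P+w|\ge2$, the integrand is $O(|P+w|^{-1-\theta})$. The remaining interval has length at most $4$. On it, at least one of $|P+w|$ and $|y^2+w|$ is at least $\frac12$, and each singularity has exponent less than $1$. ∎

For $0<\operatorname{Re}s<\frac12$ and $Q(v)\ne0$, define $H=H_2-H_1$, where
$$H_j=\frac{\Gamma(s)}{2\pi^s}\,\sigma(\ell_j)\,Q^{-s}-\frac{\Gamma(s+\frac12)}{2\pi^{s+1/2}}\int_0^\infty(P_j+w)^{-s-1/2}k(\ell_j,w)\,dw.\tag{10}$$
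By Lemma 7, $H=O(|Q|^{-\operatorname{Re}s})$.

**Lemma 8.** *We have $K=H$ at all points of $U$ where $Q\neq0$.*

*Proof.* For $t>0$ and every $y\in\mathbb C$,
$$\mathcal E(\sqrt t\,y)=\frac{\sigma(y)}2-\frac{\sqrt t}2\int_0^\infty e^{-\pi t(y^2+w)}k(y,w)\,dw .$$
For $y>0$ this is the substitution $u^2=t(y^2+w)$ in $\int_{\sqrt ty}^\infty e^{-\pi u^2}du$. It extends to $\operatorname{Re}y\ne0$ by analytic continuation and oddness. It extends to $\operatorname{Re}y=0$ by averaging the boundary values.

Insert this identity in (1) and take the Mellin transform. The integral terms converge absolutely by (8). The sign terms either cancel or converge by Lemma 5. ∎

## 4. Proof of Theorem 1

### Step 1: Poisson summation

Let $\operatorname{Re}s>g/2$. The terms of (9) with $n=0$ sum to $A(s)$. This function is entire, being zero or the zeta function of a one-dimensional datum.

For $n\ne0$, Poisson summation gives
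$$\sum_{x\in\mathbb Z+q_1}e(p_1x)K(x,n;s)=\sum_{\mu\in\mathbb Z+p_1}e((p_1-\mu)q_1)\int_{\mathbb R}K(x,n;s)\,e(\mu x)\,dx.$$
It applies because $K=O(|x|^{-2\operatorname{Re}s})$, and because the contour shift below shows that the Fourier transform decays exponentially.

The frequency $\mu=0$ occurs only when $p_1=0$. By Lemma 6, its contributions sum to the last term of (5).

Let
$$R_n=\Big\{x\in\mathbb C:|\operatorname{Im}x|>\eta\sqrt{(\operatorname{Re}x)^2+|n|^2}\Big\}.$$
For $x\notin R_n$ we have $(x,n)\in U$. So we may move the integrals with $\mu>0$ to the upper branch of $\partial R_n$, and those with $\mu<0$ to the lower branch. Put
$$f(x)=\sum_{\substack{\mu\in\mathbb Z+p_1\\ \mu\operatorname{Im}x>0}}\operatorname{sgn}(\mu)\,e\big((p_1-\mu)q_1+\mu x\big).$$
Summing the geometric series gives $\omega=-2\pi if\,dx$. Since $|n|$ is bounded below, there is $c>0$ with
$$f(x)=O(e^{-c(|x|+|n|)})\quad\text{on }\overline{R_n}.\tag{11}$$
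With $\partial R_n$ positively oriented, the nonzero frequencies contribute
$$S(s)=\sum_ne(p'\cdot n)\int_{\partial R_n}K(x,n;s)f(x)\,dx .$$
By (11), $S$ is holomorphic for $\operatorname{Re}s>0$. Therefore, on that half-plane,
$$Z_{p,q}(\Phi;s)=A(s)+S(s)+\frac{\mathbf 1_{p_1=0}}{\sqrt a}\,Z_{p',q'}(\Phi';s-\tfrac12).\tag{12}$$

### Step 2: convergence of $C$ and $I_j$

By (8) and Lemma 5, the points over which we integrate in $C$ and $I_j$ satisfy $(x,n)\notin U$. They therefore lie in $R_n$, where (11) applies.

Given a compact subset of $\operatorname{Re}s<\frac12$, choose $0<\theta<\frac12$ with $\operatorname{Re}s\le\theta$ on it. On $\gamma_n(P_j)$, Lemma 7 gives
$$\big|D_s(\sqrt{-P_j},\ell_j)\big|\ll|P_j|^{\theta-\operatorname{Re}s}\,|Q|^{-\theta}.$$
Hence every integrand in $C$ and $I_j$ is $O\big(e^{-c'(|x|+|n|)}|Q|^{-\theta}\big)$ for some $c'>0$.

If $x_1,x_2$ are the roots of $Q(\cdot,n)$, then
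$$|Q|^{-\theta}\le|a|^{-\theta}\big(|x-x_1|^{-2\theta}+|x-x_2|^{-2\theta}\big).$$
Each curve $\gamma_n(F)$ lies on the real conic $\operatorname{Im}F(x,n)=0$. A conic has length $O(R)$ in any disc of radius $R$, with an absolute constant. Since $2\theta<1$, a dyadic decomposition around $x_1$ and $x_2$ bounds $\int|Q|^{-\theta}|dx|$ over the part of the curve in any unit square, uniformly in $n$.

Summing over unit squares proves the convergence assertions. In particular, $C$ and $I_j$ are holomorphic for $\operatorname{Re}s<\frac12$.

### Step 3: folding the contour

Fix $n$, and fix $s$ with $0<\operatorname{Re}s<\frac12$. Let $G\subset\mathbb C$ be the union of

- the curves $\gamma_n(Q)$, $\gamma_n(P_1)$ and $\gamma_n(P_2)$;
- the lines $\operatorname{Re}\ell_j(x,n)=0$, for those $\ell_j$ that are nonconstant in $x$.

These curves may cross or overlap. Remove a finite set of vertices that includes the zeros and critical points of $Q,P_1,P_2$. We can do this so that the rest of $G$ is a finite union of disjoint smooth arcs, each contained in or disjoint from each listed curve.

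The function $H(\cdot,n)$ is holomorphic off $G$. It has continuous boundary values on both sides of each arc, and these may be computed under the integral in (10). Indeed, where $Q\ne0$ the singular points $w=-P_j$ and $w=-\ell_j^2$ are distinct and have exponents less than $1$. The tail is $O(w^{-1-\operatorname{Re}s})$. So the integrands are uniformly integrable.

Near a vertex $x_*$ we have $H=O(|x-x_*|^{-2\operatorname{Re}s})$, so small circles around vertices contribute nothing in the limit. Large circles contribute nothing by (11).

On an oriented arc write $[F]=F_{\rm right}-F_{\rm left}$. Lemma 8 and Cauchy's theorem on the components of $R_n\setminus G$ give
$$\int_{\partial R_n}Kf\,dx=\int_{G\cap R_n}[H]\,f\,dx.\tag{13}$$

By our conventions, each of the factors
$$\sigma(\ell_j),\qquad Q^{-s},\qquad k(\ell_j,w),\qquad(P_j+w)^{-s-1/2}$$
equals the mean of its two boundary values on each arc, for almost every $w$. The rule $[F_1F_2]=[F_1]F_2+F_1[F_2]$ is therefore exact, even where curves overlap. It produces three kinds of terms.

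*(a) Jumps of $\sigma$ and $k$.* These occur only on $\operatorname{Re}\ell_j=0$. There $[k]=[\sigma](w+\ell_j^2)^{-1/2}$ for $w>-\ell_j^2$, and $[k]=0$ for $w<-\ell_j^2$. After shifting $w$, their total contribution to $[H_j]$ is
$$\frac{[\sigma]}{2\pi^s}\Big(\Gamma(s)Q^{-s}-\frac{\Gamma(s+\frac12)}{\sqrt\pi}\int_0^\infty(Q+w)^{-s-1/2}w^{-1/2}dw\Big).$$
This vanishes by the beta integral. When $Q<0$, average the two boundary values of that identity.

*(b) Jumps of $Q^{-s}$.* On the negative axis, oriented towards $-\infty$, the right-hand side is the upper half-plane. Hence
$$\Gamma(\nu)[z^{-\nu}]=-2i\,\Gamma(\nu)\sin(\pi\nu)\,|z|^{-\nu}=\frac{-2\pi i}{\Gamma(1-\nu)}|z|^{-\nu}.\tag{14}$$
The contribution to $[H_j]f\,dx$ on $\gamma_n(Q)$ is therefore
$$\frac{\pi^{-s}}{\Gamma(1-s)}\,\frac{\sigma(\ell_j)}2\,|Q|^{-s}\,\omega.$$

*(c) Jumps of $(P_j+w)^{-s-1/2}$.* These occur on $\gamma_n(P_j)$, for $0<w<-P_j$. By (14), their contribution to $[H_j]f\,dx$ is
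$$-\frac{\pi^{-s-1/2}}{\Gamma(\frac12-s)}\,D_s(\sqrt{-P_j},\ell_j)\,\omega .$$

Insert these terms in (13) and sum over $n$. We obtain $S=C+I_1-I_2$ for $0<\operatorname{Re}s<\frac12$. With (12), this proves (5) in that strip. By Step 2 and analytic continuation, (5) holds for all $\operatorname{Re}s<\frac12$. ∎

## 5. Real parameters

*Proof of Corollary 2.* Join $c_1$ to $c_2$ by a real segment. Since $a_0,\dots,a_{g-2}>0$, every descent is real when we take positive square roots. Iterate Theorem 1, so that the $m$-th descent is evaluated at $s=-m/2$. It remains to simplify the terms for a real datum with $p=0$ and real $s$.

*The term $A$.* Hurwitz's formula and the duplication and reflection formulas for $\Gamma$ give, for $s\le0$,
$$\pi^{-s-1/2}\Gamma(s+\tfrac12)L(2s)=2\pi^{s-1}\Gamma(1-s)\sum_{d\ge1}\frac{\sin2\pi dq_1}{d^{1-2s}}.$$
Substituting $y=\ell_u(1,0)$ gives $A_m$.

*The terms $I_j$.* The curve $\gamma_n(P_j)$ consists of the vertical ray going up from the upper root and its complex conjugate. Since $\Lambda(\bar x)=\overline{\Lambda(x)}$ and $D_s(\rho,\bar y)=\overline{D_s(\rho,y)}$, the two integrals are conjugate. This gives $I_{j,m}$.

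*The term $C$.* The nonreal part of $\gamma_n(Q)$ lies on the line $\operatorname{Re}x=x_0(n)$. On that line $\sigma(\ell_j)=\operatorname{sgn}\ell_j'(n)$. If these two signs differ, Lemma 5 for the descended datum gives $Q'(n)>0$. Then $\gamma_n(Q)$ consists of two conjugate vertical rays starting at the roots of $Q(\cdot,n)$. This gives $C_m$. For $m=0$ the integrand is the exact form $d\Lambda$, which gives (6).

For $g=2$ we have $Q'(n)<0$, so $\chi_0=0$. For $g\ge3$ and nonproportional $\ell_1',\ell_2'$, the function $\chi_0$ is nonzero on a nonempty open cone. ∎

**Other integer values for $g=2$.** Substitute $x=n\xi$ in $I_j$. For real parameters as above, $p=0$ and real $s<\frac12$, homogeneity gives a single integral:
$$I_j(s)=\frac{2\pi^{-s-1/2}}{\Gamma(\frac12-s)}\operatorname{Re}\int_{\tau_j}^{\tau_j+i\infty}D_s\Big(\sqrt{-P_j(\xi,1)},\ell_j(\xi,1)\Big)\,d\Psi_s(\xi).$$
Here $\tau_j$ is the upper root of $P_j(\xi,1)$, and
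$$\Psi_s(\xi)=\sum_{0\ne n\in\mathbb Z+q_2}\operatorname{sgn}(n)|n|^{-2s}\log\big(1-e(|n|\xi-\operatorname{sgn}(n)q_1)\big).$$
For $0<q_2<1$, the function $\Psi_0$ is Kopp's $\operatorname{Log}\varphi_{q_2,-q_1}$.

By [K1, Theorem 1.3], each differenced ray class zeta function $Z_{\mathfrak A}$ of a real quadratic field satisfies
$$(2\pi N\mathfrak b)^{-s}\Gamma(s)Z_{\mathfrak A}(s)=\widehat\zeta^{c_1,c_2}_{0,q}(iM,s)$$
for an integral ideal $\mathfrak b\in\mathfrak A^{-1}$ and suitable real parameters. Theorem 1 therefore evaluates
$$Z'_{\mathfrak A}(-d)=(-1)^dd!\,(2\pi N\mathfrak b)^{-d}\,\widehat\zeta^{c_1,c_2}_{0,q}(iM,-d)$$
for every integer $d\ge0$. The case treated in [K2] is $d=0$.

## 6. Proofs of Theorem 3 and Corollary 4

*Proof of Theorem 3.* Let $\operatorname{Re}s>g/2$. Sort the vectors in (9) by the index $j$ of their last nonzero coordinate. The index $j$ occurs exactly when $q_{j+1},\dots,q_g\in\mathbb Z$.

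Put $d=j-1$ and write $v_j=\varepsilon_jn$, with $0<n\in\mathbb Z+\varepsilon_jq_j$. Apply Poisson summation in the first $d$ coordinates, and then substitute $x=n\xi$. Since $K(nv;s)=n^{-2s}K(v;s)$, the vectors with this value of $v_j$ contribute
$$\frac{e(\varepsilon_jp_jn)}{n^{2s-d}}\sum_{m\in\mathbb Z^d+p_{<j}}e\big((p_{<j}-m)\cdot q_{<j}\big)\int_{\mathbb R^d}K(\xi,\varepsilon_j;s)\,e(n\,m\cdot\xi)\,d\xi.\tag{15}$$
Poisson summation applies because $2\operatorname{Re}s>d$, and because the shift below shows that the Fourier transform decays exponentially. The terms with $m=0$, summed over $v_j$, give $B_j(s)$.

Each $m\ne0$ can be written as $\varepsilon_{<j}\mu$, with $\mu$ coordinatewise nonnegative, in exactly $2^{z(\mu)}$ ways. Average over these ways and substitute $\xi\mapsto\varepsilon_{<j}\xi$. The integral becomes
$$\int_{\mathbb R^d}K(\varepsilon(\xi,1);s)\,e(n\,\mu\cdot\xi)\,d\xi,$$
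and the phase becomes $e\big(((\varepsilon p)_{<j}-\mu)\cdot(\varepsilon q)_{<j}\big)$.

Deform $\mathbb R^d$ to $\mathcal C_j$ through
$$\xi=x+it\eta\sqrt{1+|x|^2}\,(1,\dots,1),\qquad0\le t\le1.$$
Throughout this deformation $\varepsilon(\xi,1)\in U$ and $|e(n\mu\cdot\xi)|\le1$. The integrand is a holomorphic form of top degree, so it is closed. The boundary $|x|=R$ contributes $O(R^{d-2\operatorname{Re}s})$, which tends to $0$. By Stokes' theorem the integral is unchanged.

On $\mathcal C_j$,
$$|e(n\mu\cdot\xi)|=\exp\Big(-2\pi\eta\,n\,\|\mu\|_1\sqrt{1+|x|^2}\Big).$$
Both $n$ and $\|\mu\|_1$ are bounded below. Hence the series $\mathcal L^j(\xi;w)$ converges absolutely, is entire in $w$, and is $O(e^{-c|\xi|})$ locally uniformly in $w$.

We may therefore sum (15) over $n$ and $\mu$ under the integral sign. This proves the formula for $\operatorname{Re}s>g/2$. By (7) and the exponential decay, every term is meromorphic on $\mathbb C$, so the identity holds everywhere. ∎

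*Proof of Corollary 4.* Take $q=0$ and $s=g/2$. Since $p_1\notin\mathbb Z$, we have $B_j=0$ for $j\ge2$, and $B_1$ is the first line of the formula. No $\mu$ has a zero coordinate, so
$$\mathcal L^j_{\varepsilon p,0}(\xi;g-j+1)=\sum_\mu\operatorname{Li}_{g-j+1}\big(e(\mu\cdot\xi+\varepsilon_jp_j)\big).$$
For $j=g$ this equals $-\sum_{m\in\mathbb Z_{\ge0}^{g-1}}\log(1-e(z_\varepsilon+m\cdot\xi))$. Pair $\varepsilon$ with $-\varepsilon$, using
$$K(-v)=(-1)^rK(v),\qquad z_{-\varepsilon}=\xi_1+\dots+\xi_{g-1}-z_\varepsilon.$$
This gives the last line. ∎
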